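\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\QM}{\mathrm{QM}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}
\title{Enumeration of simple polytopes with prescribed faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} A convex $3$-polytope is {\it simple} if each vertex lies on three edges. In 1891, Eberhard proved that every list of non-hexagonal faces permitted by Euler's formula belongs to some simple polytope. In 2023, Engel and Smillie found the exact number of oriented simple polytopes whose list consists of twelve pentagons, by a method which requires all faces to have at most six sides.

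Here we treat every list. The generating function of oriented simple polytopes with given non-hexagonal faces is a finite, computable sum of quasimodular forms multiplied by rational functions whose non-zero poles are roots of unity. The same holds for triangulations with prescribed curvatures in any genus, with or without boundary, subject to an arbitrary local rule. As a consequence, it is decidable whether such a triangulation exists, and whether there are infinitely many. \end{abstract}

\maketitle

\section*{Introductory remarks}

Let $p_d$ be the number of $d$-gonal faces of a simple $3$-polytope. Euler's formula gives $\sum (6-d)p_d=12$. Eberhard \cite{eberhard} showed that any non-negative integers $p_3,p_4,p_5,p_7,\dots$ satisfying this equation occur for some value of $p_6$, see Chapter 13 of \cite{grunbaum}. This paper concerns the corresponding counting problem. Fix these integers, and let $P(n)$ be the number of such polytopes with $2n$ vertices, up to orientation-preserving combinatorial equivalence. We prove that \begin{align}\label{headline}\sum_n P(n)q^n=\sum_{i=1}^s r_i(q^{1/6})f_i(q)\end{align} where the $f_i$ are quasimodular forms and the $r_i$ are rational functions with poles only at zero and at roots of unity. The proof is an algorithm which finds them.

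The closest earlier results concern faces with at most six sides, for which Thurston \cite{thurston} identified the dual triangulations with orbits of vectors in a Hermitian lattice. Engel and Smillie used this lattice to obtain a weighted count \cite{es}, and then the exact number of oriented {\it fullerenes}, the case $p_5=12$ \cite{esg}. Recent preprints of Kat address mirror symmetry of fullerenes \cite{kat1} and fullerenes without adjacent pentagons \cite{kat2}. I know the second only from its citation in the first, and claim no novelty for that case. Thurston's description is lost once there is a heptagon. For arbitrary vertex degrees and genus, Engel \cite{engel1,engel2} proved that the weighted count of {\it all} gluings of triangles is quasimodular. But that count includes gluings with loops and multiple edges, which are not dual to polytopes. A short cycle can separate two large pieces, or run around a long tube, and to exclude it one must count surfaces with boundary.

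We show that every count with prescribed boundary reduces to Hurwitz numbers of the orbifold $\mathbb{P}_{2,3,6}$, at the cost of dividing by factors $1-q^j$. This lets us impose any local rule, in any genus. The reduction deletes one triangle at a time, in the manner of Tutte \cite{tutte} and of the algorithms for fullerene patches discussed in \cite{bb}. One of our moves is a step of the numbers game of Mozes \cite{mozes}. The normal forms in Lemma \ref{convex} extend the known classification of nanocones \cite{bvc,ggg}.

\section{Boundary words and quasimodular forms}

A {\it surface} $S$ is a connected oriented complex formed from $|S|\geq 1$ unit equilateral triangles by gluing some of their sides in pairs. Loops, multiple edges, and gluings between two sides of one triangle are allowed. The {\it degree} of a vertex is the number of corners at it. An interior vertex is {\it regular} if its degree is $6$ and {\it singular} otherwise. The {\it excess} of a boundary vertex is its degree minus $3$, so it is at least $-2$. We number the boundary components and choose a first vertex on each. Isomorphisms preserve these choices and the orientation. In particular, a surface with boundary has no non-trivial automorphisms.

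The excesses along a boundary component form its {\it word} $w=(x_1,\dots,x_\ell)$, which we read cyclically. Its {\it sum} is $m(w):=\sum x_i$. We write $x^j$ for $j$ consecutive entries equal to $x$.

\begin{definition} The {\it type} of $S$ is the list $\sigma=(w_1,\dots,w_b\,;d_1,\dots,d_k)$ of its boundary words and the multiset of its singular degrees. We always assume $b+k\geq 1$. The type determines the genus $g$ by Euler's formula \begin{align}\label{euler}\sum_i(6-d_i)+\sum_j(6-m(w_j))=12-12g,\end{align} and we call any list with $g\in\Z_{\geq 0}$ a type, whether or not it is realized. The {\it length} $L(\sigma)$ is the number of boundary edges, and the {\it complexity} is \begin{align*}c(\sigma):=2g-2+b+k=k-\chi(S).\end{align*} \end{definition}

We have $c(\sigma)\geq -1$, with equality only for {\it flat discs}, where $g=k=0$ and $b=1$. The word of a flat disc has sum $-6$, so its length is at least $3$.

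\begin{definition} The {\it $r$-ball} about a triangle $\Delta$ of $S$ consists of the triangles within distance $r$ of $\Delta$ in the dual graph, with all gluings among them, and with $\Delta$ distinguished. A {\it local rule} is an integer $r$ together with a set of isomorphism classes of $r$-balls. A surface is {\it admissible} if all of its $r$-balls lie in this set. \end{definition}

Let $q=e^{2\pi i\tau}$, $t=q^{1/2}$, and $u=q^{1/6}$. Let $\QM_N$ be the ring of quasimodular forms of mixed weight for $\Gamma(N)$. Inside the field of Puiseux series in $q$, define \begin{align*}\cP&:=\C[u,u^{-1}], & \cM_N&:=\cR\cdot \QM_N,\\ \cR&:=\cP[(1-u^j)^{-1}\,:\,j\geq 1], & \cN_N&:=\cR+\cP\cdot\QM_N,\end{align*} where a dot denotes the span of all products. Then $\cM_N$ is a ring and $\cN_N$ is a $\cP$-submodule of it. Our main result is:

\begin{theorem}\label{main} Fix a type $\sigma$ and a local rule, and let $S$ range over the isomorphism classes of admissible surfaces of type $\sigma$. \begin{enumerate}
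\item The series $\sum t^{|S|}/|\Aut\,S|$ lies in $\cM_6$.
\item If $b=0$ and $D=\sum d_i$, the series $\sum t^{|S|}$ lies in $\cM_{6D}$.
\item If all $d_i\leq 5$ and all $m(w_j)\leq 5$, these series lie in $\cN_6$ and $\cN_{6D}$ respectively.
\end{enumerate} In each case, an expression of the stated form can be computed from $\sigma$ and the rule. \end{theorem}

\begin{corollary} Formula (\ref{headline}) holds with $f_i\in \QM_{6D}$, where $D=\sum_{d\neq 6}dp_d$. \end{corollary}

\begin{proof} By duality and Steinitz's theorem \cite{grunbaum}, $P(n)$ counts spheres with $2n$ triangles and the given singular degrees which have no loops or multiple edges. The latter condition can be checked on the triangles surrounding the ends of each edge. As the degrees are bounded, it is a local rule. \end{proof}

In the same way, Theorem \ref{main} counts simplicial or flag triangulations of any oriented surface. Part (3) says that, for large $n$, the count is a quasi-polynomial plus a fixed finite sum of Fourier coefficients of quasimodular forms, taken at shifts of $n$. For every $s$, this applies to the oriented fullerenes whose pentagons are at mutual distance at least $s$, a class studied by computer in \cite{gm}.

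We now state the result from Hurwitz theory that we need. A {\it dessin} $X$ is a set of $|X|$ {\it darts} with two permutations $s_2,s_3$ generating a transitive group. Equivalently, it is a connected cover of $\mathbb{P}^1$ of degree $|X|$, unbranched away from three points. Picture a dart as one third of a unit triangle, spanned by the center and one side. A $j$-cycle of $s_3$ assembles $j$ darts into a {\it face} with $j$ sides, whose center has cone angle $2\pi j/3$. A $j$-cycle of $s_2$ glues $j$ sides cyclically, the second half of each to the first half of the next. The resulting {\it edge} is a star of $j$ half-edges, whose center has cone angle $\pi j$. A $j$-cycle of $s_2s_3$ gives a vertex of degree $j$. We call an edge, face, or vertex {\it regular} if $j=2$, $3$, or $6$ respectively.

\begin{theorem}[Engel, {\cite[Theorem 1.1]{engel1} and \cite{engel2}}]\label{engel} Fix the lists of sizes of the irregular edges, faces, and vertices, not all three empty. Then the sum $\sum u^{|X|}/|\Aut\,X|$ over dessins with these lists lies in $\QM_6$, and the lists give an explicit bound on its weight. \end{theorem}

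As usual, the version for connected covers is equivalent, by inclusion-exclusion, to the version for covers with no unramified component. We use ramification over all three orbifold points at once, the case which requires the vertex operators of \cite{engel2}. If all three lists are empty, the dessins are flat tori and the sum is $\sum_n q^n\sum_{d\mid n} d/(6n)$, whose image under $q\frac{d}{dq}$ is quasimodular.

For a type $\sigma$ with $b\geq 1$, let \begin{align*}Z_\sigma:=\sum_{S\textrm{ of type }\sigma}t^{|S|}\end{align*} with no local rule imposed. Rotating a word does not change $Z_\sigma$. Most of the work goes into the following special case of Theorem \ref{main}.

\begin{theorem}\label{bordered} We have $Z_\sigma\in\cM_6$ for every type with $b\geq 1$. \end{theorem}

\begin{remark} The proof is by induction on complexity. Modulo simpler types, pushing a boundary into the surface only multiplies $Z_\sigma$ by a power of $t$. Either the word can be pushed back to itself, which gives a linear equation for $Z_\sigma$, or it can be moved to the boundary of a single cell of a dessin, and Theorem \ref{engel} applies. \end{remark}

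We will repeatedly count by cutting. Consider a family of surfaces or dessins with fixed boundary words and fixed sizes of irregular cells. Suppose each member $X$ is given a set $K(X)$ of boundedly many faces, including all irregular ones. Delete these faces and unglue the irregular edges. What remains is a bounded number of surfaces, the {\it pieces}, which in our applications all have boundary. Note that a vertex of $X$ may split into several boundary vertices. After numbering the pieces and their boundaries, the {\it scheme} of $X$ records \begin{itemize}
\item the faces of $K(X)$ and the gluings among them,
\item the types $\sigma_1,\dots,\sigma_j$ of the pieces,
\item how the boundary edges of the pieces were attached, and the position of any markings.
\end{itemize} Only finitely many schemes occur. Replace the pieces by arbitrary surfaces of the same types and glue according to the scheme. The result $X'$ is connected, with the same boundary words and irregular cells as $X$, because the scheme determines the degree of every vertex along the cut. Provided that $X'$ always belongs to the family and $K(X')=K(X)$, the weighted generating function of the family is a finite sum \begin{align}\label{cut}\sum_{\rm schemes} a\,u^e\,Z_{\sigma_1}\cdots Z_{\sigma_j}.\end{align} Here $e$ is the number of darts in $K(X)$, and the rational number $a>0$ corrects for the choices of numbering.

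Define two operations on a word $w$ of $\sigma$: \begin{align*} \textit{ear}:&& (\dots,x,-2,y,\dots)&\mapsto(\dots,x-1,y-1,\dots), \\ \textit{push}:&& (\dots,x,y,\dots)&\mapsto(\dots,x-1,2,y-1,\dots)\quad\textrm{if }x,y\geq -1.\end{align*} When $w$ is so short that $x$ and $y$ are the same entry, that entry is lowered by $2$. Both operations preserve $m(w)$ and the complexity. Let $\sigma'$ be the resulting type. If an entry falls below $-2$, or if $w=(-2)$, we set $Z_{\sigma'}:=0$.

\begin{lemma}\label{moves} Let $\sigma$ have complexity $c$ and length $L$. For an ear, $Z_\sigma-tZ_{\sigma'}$ is a polynomial in $t$. For a push, it is a polynomial plus a finite linear combination of {\rm error terms} \begin{align*}tZ_\alpha\ \textrm{ with }c(\alpha)=c-1,\qquad tZ_\alpha Z_\beta\ \textrm{ with }c(\alpha)+c(\beta)=c-1.\end{align*} Every factor of an error term either has complexity less than $c$, or has complexity $c$ and length at most $L-2$. The second case does not occur if the negative entries of $w$ other than $x$ and $y$ add up to at least $-1$. \end{lemma}

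\begin{proof} At a vertex of excess $-2$ there is a single triangle, with two sides on the boundary. Either $S$ is this triangle, or deleting it leaves a surface of type $\sigma'$. Conversely, a triangle can be attached to any surface of type $\sigma'$. No surface has the word $(-2)$. This proves the first claim.

For a push, let $\Delta$ be the triangle on the boundary edge $\epsilon$ from $x$ to $y$, and let $p$ be its apex. As $x,y\geq -1$, the other two sides of $\Delta$ are interior. If they are glued to each other, then $S=\Delta$, which contributes a monomial. Otherwise we apply (\ref{cut}) with $K(S)=\{\Delta\}$.

If $p$ is interior, there is one piece, homeomorphic to $S$. When $p$ is regular, this piece is an arbitrary surface of type $\sigma'$, which gives the term $tZ_{\sigma'}$. When $p$ is singular, the piece has complexity $c-1$.

If $p$ is on the boundary, deleting $\Delta$ removes one face and the edge $\epsilon$, and splits $p$ in two. This remains true if $p$ is an end of $\epsilon$, since no two corners of $\Delta$ are consecutive around a vertex. So $\chi$ increases by one, and there are one or two pieces of total complexity $c-1$ and total length $L+1$. A piece can therefore have complexity $\geq c$ only if there is a second piece $F$ which is a flat disc. In that case it has complexity $c$ and length at most $L+1-3$.

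It remains to see when $F$ can occur. Its boundary has length at least $3$ and contains exactly one side of $\Delta$. The rest of its boundary is a path in $\partial S$ starting at an end of $\epsilon$. The inner vertices of this path carry no corner of $\Delta$, so their excesses in $F$ are entries of $w$ other than $x$ and $y$. The two ends of the path have excess at least $-2$ each, and the total is $-6$. Hence the inner excesses add up to at most $-2$. \end{proof}

A push on an edge next to an entry $-1$, followed by an ear, gives \begin{align*}\textit{flip}:\qquad(\dots,x,-1,y,\dots)\mapsto(\dots,x-1,1,y-1,\dots).\end{align*} A flip preserves the length and contributes a factor $t^2$.

\begin{definition} A word is {\it convex} if its entries are non-negative. It is {\it standard} if it is $(1^j)$ with $j\geq 1$, or $(2^j)$ with $3\nmid j$, or $(3^j)$ with $j$ odd. \end{definition}

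In the next two lemmas, $\sigma$ has complexity $c$, and we assume Theorem \ref{bordered} for all types of smaller complexity. We write $\equiv$ for congruence modulo the additive group $\cM_6$.

\begin{lemma}\label{convex} Let $w$ be a convex word of $\sigma$, with sum $m$. Then either $Z_\sigma\in \cM_6$, or $Z_\sigma\equiv t^aZ_{\sigma'}$ where $a\in\Z$ and $\sigma'$ results from replacing $w$ by a standard word of sum $m$. The second alternative holds whenever $6\nmid m$. \end{lemma}

\begin{proof} Consider $\ell$ consecutive edges whose $\ell-1$ inner vertices have excess zero. Push the first edge, and then flip the inner vertices in order. This removes a strip of $2\ell-1$ triangles, with the effect \begin{align}\label{strip}(\dots,x,0^{\ell-1},y,\dots)\mapsto(\dots,x-1,1,0^{\ell-2},1,y-1,\dots).\end{align} For $\ell=1$, the block $1,0^{\ell-2},1$ means the single entry $2$. At each push, the only entry away from the pushed edge which can be negative is $x-1\geq -1$. So by Lemma \ref{moves}, all error terms lie in $\cM_6$.

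If $m=0$, apply (\ref{strip}) to the whole word $(0^\ell)$. The initial entry becomes $-2$, and an ear restores $(0^\ell)$. Thus $Z_\sigma\equiv t^{2\ell}Z_\sigma$, and $Z_\sigma\in\cM_6$.

If $m=1$, apply (\ref{strip}) to the whole word $(1,0^{\ell-1})$. The initial entry becomes $-1$, and a flip gives $(1,0^{\ell})$, again with error terms in $\cM_6$. As $t$ is invertible, all these words are equivalent to the standard word $(1)$.

Now let $m\geq 2$. Place $x$ markers at each vertex of excess $x$, and let $\boldsymbol{\ell}=(\ell_1,\dots,\ell_m)$ list the distances between consecutive markers. Every non-zero $\boldsymbol{\ell}\in\Z_{\geq 0}^m$ encodes a convex word, and we write $Z[\boldsymbol{\ell}]$ for the series with this word in place of $w$. Define a symmetric matrix $C$ by $Ce_i=e_{i-1}-e_i+e_{i+1}$, with indices mod $m$. If $\ell_i\geq 1$, then (\ref{strip}) gives \begin{align}\label{side}Z[\boldsymbol{\ell}]\equiv t^{2\ell_i-1}Z[\boldsymbol{\ell}+Ce_i].\end{align} We claim that for any $n\in \Z^m$ such that $\boldsymbol{\ell}+Cn$ is non-negative and non-zero, \begin{align}\label{area}Z[\boldsymbol{\ell}]\equiv t^{A(\boldsymbol{\ell},n)}Z[\boldsymbol{\ell}+Cn],\qquad A(\boldsymbol{\ell},n):=2\langle \boldsymbol{\ell},n\rangle+\langle n,Cn\rangle.\end{align} Indeed, $A(\boldsymbol{\ell},e_i)=2\ell_i-1$ and $A(\boldsymbol{\ell},n+n')=A(\boldsymbol{\ell},n)+A(\boldsymbol{\ell}+Cn,n')$. So it suffices to realize $n$ by a sequence of moves (\ref{side}) and their inverses. Starting at an index with $\ell_i\geq 1$, the moves $i,i+1,\dots,i+m-1$ are all legal, since each lengthens the next side. Together they add $C{\bf 1}={\bf 1}$, where ${\bf 1}=(1,\dots,1)$. In this way we add the same large multiple of ${\bf 1}$ to $\boldsymbol{\ell}$ and to $\boldsymbol{\ell}+Cn$. After that, the moves making up $n$ are legal in any order, which proves (\ref{area}).

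Let $\zeta=e^{\pi i/3}$. On $\Z^m=\Z[z]/(z^m-1)$, the matrix $C$ is multiplication by $z^{-1}-1+z$. Hence $\boldsymbol{\ell}\mapsto \xi:=\sum \ell_j\zeta^j$ induces an isomorphism \begin{align*}\Z^m/C\Z^m\cong \Z[\zeta]/(\zeta^m-1).\end{align*} The word $(1^m)$ has $\boldsymbol{\ell}={\bf 1}$ and represents the zero class. There are four cases for $m$ mod $6$. \begin{itemize}
\item If $m\equiv\pm 1$, there is no other class.
\item If $m\equiv \pm 2$, the quotient is $\mathbb{F}_3$, in which $\zeta=-1$. The two rotations of $(1,0,1,0,\dots)$ give the two non-zero classes $\pm m/2$. They encode $(2^{m/2})$.
\item If $m\equiv 3$, the quotient is $\mathbb{F}_4$. The three rotations of $(1,0,0,1,0,0,\dots)$ give the three non-zero classes. They encode $(3^{m/3})$.
\item If $m\equiv 0$, the quotient is $\Z[\zeta]$. Suppose $\xi\neq 0$, and choose $a$ with ${\rm Re}(\zeta^a\xi)\neq 0$. The integer vector $n_j=2\,{\rm Re}(\zeta^{a+j})$ satisfies $Cn=0$ and $A(\boldsymbol{\ell},n)=4\,{\rm Re}(\zeta^a\xi)\neq 0$. By (\ref{area}), $Z[\boldsymbol{\ell}]\in\cM_6$.
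\end{itemize} Thus either $Z_\sigma\in\cM_6$, or (\ref{area}) leads to a standard word. \end{proof}

\begin{lemma}\label{closing} If every word of $\sigma$ is standard, then $Z_\sigma\in\cM_6$. \end{lemma}

\begin{proof} Consider dessins $X$ with $b$ distinct marked cells, each with a chosen dart. The $i$th marked cell is a vertex, face, or edge of size $j$, according to whether $w_i$ is $(1^j)$, $(2^j)$, or $(3^j)$. The unmarked cells are regular, except for $k$ vertices of degrees $d_1,\dots,d_k$. Let $H$ be the weighted generating function of these marked dessins. The number of ways to mark a dessin is a polynomial in its number of regular vertices, hence in $|X|$. So $H$ results from a series in Theorem \ref{engel} by applying a polynomial in $q\frac{d}{dq}$. In the case of flat tori, this polynomial has no constant term because $b\geq 1$. Therefore $H\in\QM_6$.

Let $p_i$ be the center of the $i$th marked cell. Call the $p_i$ and the $k$ unmarked singular vertices {\it special}. For $Y\subset X$, let $Y^\circ$ be $Y$ with its special points removed. The cone angle at $p_i$ is $m(w_i)\pi/3$, so by Gauss-Bonnet and (\ref{euler}), $X$ has genus $g$ and $\chi(X^\circ)=-c$.

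Let $N_i\subset X$ be the closed marked face, the closed marked edge, or the union of the closed faces at the marked vertex. We apply (\ref{cut}), taking $K(X)$ to be the set of faces in $N:=\bigcup N_i$. The interiors of the pieces are the components of $X\setminus N$.

Let $T$ be a piece. Removing a thin collar, we view it as an embedded subsurface of $X$. Let $Y$ range over the closures of the components of $X\setminus T$. Each $Y$ contains a component of $N$, hence some $p_i$, and so $\chi(Y^\circ)\leq 0$. Therefore \begin{align*}c(T)=c+\sum_Y\chi(Y^\circ)\leq c.\end{align*}

Suppose equality holds. Then each $Y$ is a disc with exactly one special point $p_i$, and it contains $N_i$. So the $N_i$ are disjoint, and all their unmarked cells are regular. Thus $N_i$ is the image of a model: a $j$-sided face, a star of $j$ half-edges, or $j$ triangles around a vertex. We claim that the model embeds.

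The fundamental group of $Y^\circ$ is generated by a small loop around $p_i$, whose holonomy fixes the developed image of $p_i$. So the Euclidean distance to that image descends to a continuous function $f$ on $Y$, with $f(p_i)=0$. Where it is positive, $f$ is smooth with unit gradient. The model is swept out by straight segments from its center. Their images are gradient lines of $f$, along which $f$ is arc length. If two such segments have the same endpoint in $Y$, they have the same length, and following the gradient backwards shows that they coincide. This proves the claim.

So the $N_i$ are disjoint embedded discs and trees, and $T$ is the only piece. A boundary vertex of $T$ has lost two corners, one corner, or no corner of its original six, according to whether it adjoins a marked vertex, face, or edge. Hence $T$ has type $\sigma$. Conversely, every surface of type $\sigma$ closes up to a unique such marked dessin. Formula (\ref{cut}) now shows that $H-u^eZ_\sigma$, for a suitable $e$, is a $\cP$-linear combination of products of series of complexity less than $c$. \end{proof}

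\begin{proof}[Proof of Theorem \ref{bordered}] Let $\sigma$ be a counterexample with $(c,L)$ lexicographically minimal. By Lemmas \ref{convex} and \ref{closing}, some word of $\sigma$ has a negative entry. No entry is $-2$, since an ear would then give a shorter counterexample. So we can flip an entry $-1$. By minimality and Lemma \ref{moves}, all error terms lie in $\cM_6$. Thus $Z_\sigma\equiv t^2Z_{\sigma'}$, and $\sigma'$ is again a minimal counterexample.

We may repeat this forever. Flips preserve the length and the sum of each word, and the entries are bounded below, so some type $\sigma''$ recurs. Then $Z_{\sigma''}\equiv t^{2j}Z_{\sigma''}$ for some $j\geq 1$. Hence $Z_{\sigma''}\in\cM_6$, a contradiction. \end{proof}

We now bring in the local rule. A surface may violate it in an unbounded number of places, for instance all along a thin tube. But it is enough to inspect a bounded region. Let $\Sigma\subset S$ be the union of the boundary and the singular vertices, which is non-empty as $b+k\geq 1$.

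\begin{lemma}\label{slide} For each $r$ there is a computable $\rho$ with the following property. Every $r$-ball of a surface $S$ is isomorphic to an $r$-ball of $S$ whose central triangle is within dual distance $\rho$ of a triangle meeting $\Sigma$. \end{lemma}

The proof is given in Appendix A.

\begin{proof}[Proof of Theorem \ref{main}] Mark the triangles meeting $\Sigma$, and let $K(S)$ be the set of triangles within dual distance $\rho+r$ of a marked one. Its size is bounded in terms of $\sigma$ and $r$. The pieces have no singular vertices and are attached only to triangles at distance exactly $\rho+r$, so replacing them does not change $K(S)$. By Lemma \ref{slide}, admissibility depends only on the scheme. Thus the series in (1) has the form (\ref{cut}), and lies in $\cM_6$ by Theorem \ref{bordered}.

For (2), the number of isomorphism classes of surfaces equals the number of pairs $(S,\gamma)$ with $\gamma\in\Aut\,S$, each weighted by $1/|\Aut(S,\gamma)|$. The group $\Aut\,S$ acts freely on the $D$ corners at singular vertices, so the order $h$ of $\gamma$ divides $D$. Fix $h$, and let $G=\Z/h\Z$ act through $\gamma$. A non-trivial automorphism has at most $2g+2$ fixed points. We mark, in addition, the triangles meeting a point with non-trivial stabilizer in $G$, and define $K(S)$ as before. It is $G$-invariant and of bounded size.

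The group $G$ acts freely on the union of the pieces, which is therefore a principal $G$-cover of a union of surfaces $T_1,\dots,T_j$ with boundary. Let the scheme now record $K(S)$ with its $G$-action, the types $\sigma_i$ of the $T_i$, the restriction of the cover to their boundaries, and its attachment to $K(S)$. To recover $(S,\gamma)$ from a scheme, we choose surfaces $T_i$ of these types, and extend the cover over them so that the glued surface is connected. Two surfaces of the same type are related by a homeomorphism matching their boundary edges. So the number of extensions depends only on the scheme, as does admissibility. The contribution of $h$ is thus a finite sum of terms \begin{align}\label{equivariant}a\,u^e\,Z_{\sigma_1}(u^h)\cdots Z_{\sigma_j}(u^h),\end{align} where each $Z$ is viewed as a series in $u$. The substitution $u\mapsto u^h$ preserves $\cR$ and sends $\QM_6$ into $\QM_{6h}\subset \QM_{6D}$. This proves (2). Part (3) requires tracking where the denominators arise, which we do in Appendix B.

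Finally, every step is effective. Each use of (\ref{cut}) or (\ref{equivariant}) involves a finite list of candidate schemes. A candidate which is not realized contributes zero, and one which violates the bounds proved above may be discarded. The series $H$ is found from finitely many of its coefficients, by the weight bound in Theorem \ref{engel}. \end{proof}

\begin{corollary}\label{decide} Given a type and a local rule, one can decide whether an admissible surface exists, and whether there are infinitely many. \end{corollary}

\begin{proof} Write the series in Theorem \ref{main}(1) as $\sum r_i(u)f_i$, where $f_0=1,f_1,\dots$ are linearly independent over $\C$. By a theorem of Mahler \cite{mahler}, $u$ is transcendental over the field generated by the Eisenstein series $E_2,E_4,E_6$, over which the $f_i$ are algebraic. So the $f_i$ remain independent over $\C(u)$. Hence the series vanishes exactly when all $r_i$ vanish. It is a polynomial exactly when $r_0$ is a polynomial and the other $r_i$ vanish. \end{proof}

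\begin{example} Let $\sigma=((0);1,1,10)$, a type of disc bounded by a straight loop. A push and an ear give the first equation below, according to whether the apex has degree $6$ or $10$. A further push gives the second, and the proof of Lemma \ref{closing} gives the third: \begin{align*} Z_\sigma&=t^2Z_\sigma+t^2Z_{((4);1,1)},\\ Z_{((4);1,1)}&=tZ_{((2,2);1,1)}+t^3,\\ H&=u^2(1+t^2+Z_{((2,2);1,1)}).\end{align*} The terms $t^3$ and $u^2t^2$ count a triangle and a digon with two self-glued triangles attached. The term $u^2$ counts a self-glued digon. A flat sphere with three given cone angles is unique up to scale. So the dessins counted by $H$ are the multiples of the self-glued digon by the elements $v\in\Z[\zeta]$ prime to $3$, taken up to units. Each has two markings and two automorphisms. Hence $H=\frac{1}{6}\sum_v q^{|v|^2/3}=\eta(3\tau)^3/\eta(\tau)$, and \begin{align*}Z_\sigma=\frac{q^{3/2}}{1-q}\left(q^{-1/3}\frac{\eta(3\tau)^3}{\eta(\tau)}-1\right)=t^5+3t^7+3t^9+5t^{11}+\cdots.\end{align*} By the linear independence used in Corollary \ref{decide}, this series lies in no $\cN_N$. So Theorem \ref{main}(3) fails if negative curvature is allowed. \end{example}

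\begin{remark} Throughout, a chiral polytope and its mirror image are counted separately. To identify them one would need to count quotients by orientation-reversing symmetries, which Theorem \ref{engel} does not cover. Also, the algorithm is far from efficient, and I have not carried it out for a list of faces containing a heptagon. \end{remark}

\section*{Appendix A.}

Here we prove Lemma \ref{slide}. Give $S$ its flat metric and put $s=2r+4$. Let $p$ be the center of a triangle $\Delta$, and suppose that its Euclidean distance from $\Sigma$ exceeds $2s$. The geodesics from $p$ define a local isometry $\phi\,:\,U\rightarrow S$, where $U$ is the open disc of radius $2s$ about $0$ in the plane. It pulls the triangulation back to the standard one, with a triangle centered at $0$. The $r$-ball about $\Delta$ is determined by the identifications which $\phi$ makes among the triangles of the planar $(r+1)$-ball. These triangles lie within distance $r+2$ of $0$.

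Each such identification is given by an orientation-preserving symmetry $\gamma$ of the planar triangulation, with $|\gamma(0)|\leq s$, such that $\phi\circ\gamma=\phi$ on a triangle. By continuation, this identity holds on the convex set $U\cap\gamma^{-1}U$. Suppose $\gamma$ is a non-trivial rotation. Its angle is at least $\pi/3$, so its fixed point is within distance $|\gamma(0)|$ of $0$, and lies in $U\cap \gamma^{-1}U$. This contradicts the local injectivity of $\phi$. Hence $\gamma$ is a translation. It follows that the $r$-ball is determined by the set $V$ of lattice vectors $v$ with $|v|\leq s$ such that $\phi(z+v)=\phi(z)$ for $z$ near $0$.

Now suppose that the distance from $p$ to $\Sigma$ exceeds $2s+1$, and enlarge $U$ to radius $2s+1$. Let $e$ be a unit lattice vector. For $|v|\leq s$, both $0$ and $e$ lie in the convex set $U\cap(U-v)$. So the identity $\phi(z+v)=\phi(z)$ holds near $0$ if and only if it holds near $e$. The triangle centered at $\phi(e)$ therefore has the same set $V$ as $\Delta$, and an isomorphic $r$-ball.

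Choose $e$ within angle $\pi/6$ of a shortest path from $p$ to $\Sigma$. Then $\phi(e)$ is closer to $\Sigma$ than $p$ is, by at least $1-2\sin(\pi/12)>0.4$. After finitely many steps we reach a triangle whose center is joined to $\Sigma$ by a straight segment of length at most $2s+1$. Developing this segment into the plane bounds the dual distance to a triangle meeting $\Sigma$ by a computable function of $s$. \qed

\section*{Appendix B.}

Here we prove Theorem \ref{main}(3). Define the {\it curvature} of a singular vertex to be $6-d$, and that of a boundary component, or {\it hole}, to be $6-m(w)$. A type is {\it positive} if all these curvatures are positive. By (\ref{euler}), it then has genus zero and total curvature $12$. For a positive type with boundary, let $\kappa(\sigma)$ be the largest curvature of a hole. We claim that \begin{align}\label{refined} Z_\sigma\in \cN^\sigma:=\begin{cases}\cP & \textrm{if }\kappa(\sigma)\geq 7,\\ \cR&\textrm{if }\kappa(\sigma)=6,\\ \cN_6&\textrm{if }\kappa(\sigma)\leq 5.\end{cases}\end{align} We need three observations.

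{\it Error terms of a push.} Suppose that we push a hole of curvature $\kappa_0$ in a positive type $\sigma$. If the apex is singular or lies on another hole, there is one piece, and by (\ref{euler}) the two curvatures add. If the apex lies on the same hole, there are two pieces because the genus is zero. Let $s_1,s_2\geq 0$ be the total curvatures of the other holes and the singular vertices in the two pieces. Then $\kappa_0+s_1+s_2=12$, and the two new holes have curvatures $\kappa_0+s_2$ and $\kappa_0+s_1$. These add up to at least $13$. So every factor $Z_\alpha$ of an error term has positive type and $\kappa(\alpha)\geq \kappa(\sigma)$. In a product, one of the two factors has $\kappa(\alpha)\geq 7$.

{\it Flips cannot cycle if $m\neq 0$.} Given a word of length $\ell$ and sum $m$, define $y_1,\dots,y_\ell$ cyclically by $y_i-y_{i-1}=x_i-m/\ell$ and $\sum y_i=0$. A flip at $x_i=-1$ lowers $y_{i-1}$ by one and raises $y_i$ by one. It thus changes $\sum y_i^2$ by \begin{align*}2(y_i-y_{i-1})+2=-2m/\ell.\end{align*}

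{\it At most one piece has $\kappa\leq 6$.} Let $X$ be a flat sphere whose cone points and holes all have positive curvature. Cut it into pieces along a subcomplex $N$ which contains $\partial X$, such that every component of $N$ contains a cone point or a boundary component. Cap the holes of $X$ topologically, assigning each cap the curvature of its hole. Then each hole of a piece bounds a disc in $X$. By Gauss-Bonnet, the curvature of the hole is the total curvature in this disc, so every piece has positive type. Given two pieces $T_1$ and $T_2$, let $Y_1$ be the disc of $T_1$ containing $T_2$, and let $Y_2$ be the disc of $T_2$ containing $T_1$. Then $Y_1\cup Y_2=X$, and $Y_1\cap Y_2$ contains a component of $N$. So their curvatures add up to at least $13$, and one of the two pieces has $\kappa\geq 7$.

We now prove (\ref{refined}) by repeating the induction on $(c,L)$ from Theorem \ref{bordered}, with congruences taken modulo the $\cP$-module $\cN^\sigma$. Ears and pushes preserve $\kappa(\sigma)$. By the first observation and the inductive hypothesis, all error terms that arise lie in $\cN^\sigma$.

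If $\kappa(\sigma)\geq 7$, operate only on a word with $m<0$. It is never convex, and flips cannot cycle. So we reach an ear or a vanishing series, and $Z_\sigma\in \cP$.

If $\kappa(\sigma)=6$, operate only on a word with $m=0$. We reach an ear, a vanishing series, a cycle of flips, or the word $(0^\ell)$. In the last two cases we divide by some $1-t^j$, which preserves $\cR$.

If $\kappa(\sigma)\leq 5$, every word has $1\leq m\leq 5$. Flips cannot cycle, and the proof of Lemma \ref{convex} reaches standard words without any division. In Lemma \ref{closing}, the third observation applies to $X$ and $N$. So in each product of lower complexity, all factors but at most one lie in $\cP$. Hence $Z_\sigma\in \cN_6$, which completes the proof of (\ref{refined}).

Finally, the third observation applies to the cut along $K(S)$ in the proof of Theorem \ref{main}(1). For part (2) it applies to the quotient sphere $S/G$, where the images of the singular vertices and of the points with non-trivial stabilizer all have positive curvature. So in every product (\ref{cut}) or (\ref{equivariant}), all factors but at most one are Laurent polynomials, and the remaining factor lies in $\cN_6$ or $\cN_{6D}$ respectively. \qed

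\begin{thebibliography}{99}

\bibitem{bb}
P. Bonsma and F. Breuer.
\emph{Finding fullerene patches in polynomial time,}
arXiv:0907.2627,
2009.

\bibitem{bvc}
G. Brinkmann and N. Van Cleemput.
\emph{Classification and generation of nanocones,}
Discrete Applied Mathematics 159: 1528-1539,
2011.

\bibitem{eberhard}
V. Eberhard.
\emph{Zur Morphologie der Polyeder,}
Teubner, Leipzig,
1891.

\bibitem{engel1}
P. Engel.
\emph{Hurwitz theory of elliptic orbifolds, I,}
Geometry \& Topology 25.1: 229-274,
2021.

\bibitem{engel2}
P. Engel.
\emph{Hurwitz theory of elliptic orbifolds, II,}
arXiv:1809.07434,
2018.

\bibitem{es}
P. Engel and P. Smillie.
\emph{The number of convex tilings of the sphere by triangles, squares, or hexagons,}
Geometry \& Topology 22.5: 2839-2864,
2018.

\bibitem{esg}
P. Engel and P. Smillie, with an appendix by J. Goedgebeur.
\emph{Exact enumeration of fullerenes,}
arXiv:2304.01655,
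2023.

\bibitem{gm}
J. Goedgebeur and B. D. McKay.
\emph{Fullerenes with distant pentagons,}
arXiv:1508.02878,
2015.

\bibitem{ggg}
J. E. Graver, C. Graves, and S. J. Graves.
\emph{Fullerene patches II,}
Ars Mathematica Contemporanea 7: 405-421,
2014.

\bibitem{grunbaum}
B. Gr\"unbaum.
\emph{Convex polytopes,}
second edition, Graduate Texts in Mathematics 221, Springer,
2003.

\bibitem{kat1}
K. Kat.
\emph{Exact enumeration and generic achiral symmetry of classical fullerenes,}
arXiv:2611.34425,
2026.

\bibitem{kat2}
K. Kat.
\emph{Pentagon contacts and exact enumeration of isolated-pentagon fullerenes,}
preprint,
2026.

\bibitem{mahler}
K. Mahler.
\emph{On algebraic differential equations satisfied by automorphic functions,}
Journal of the Australian Mathematical Society 10: 445-450,
1969.

\bibitem{mozes}
S. Mozes.
\emph{Reflection processes on graphs and Weyl groups,}
Journal of Combinatorial Theory, Series A 53: 128-142,
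1990.

\bibitem{thurston}
W. P. Thurston.
\emph{Shapes of polyhedra and triangulations of the sphere,}
Geometry \& Topology Monographs 1: 511-549,
1998.

\bibitem{tutte}
W. T. Tutte.
\emph{A census of planar triangulations,}
Canadian Journal of Mathematics 14: 21-38,
1962.

\end{thebibliography}
\end{document}
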